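\documentclass[a4paper,12pt]{article}
\usepackage[scale={.75,.78}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\up}{\lceil m/2\rceil}
\newcommand{\dn}{\lfloor m/2\rfloor}

\begin{document}

\title{Patrolling fences and networks\\with faulty agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fence is to be patrolled by $k$ agents of unit speed, up to $f$ of which
fail to keep watch, and we do not know which ones.
Czyzowicz et al.\ found the least possible idle time when $f$ is odd and
$k>2f+2$. We determine it for all $k$ and $f$.
In particular, for even $f$ and $k\ge 2f+2$ it is $(f+2)/(k-f)$ times the
length of the fence.
We also determine the optimum on every network, once $k$ exceeds an explicit
threshold. For even $f$ it involves the shortest postman tour, and we find
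asymptotically how much can be saved by adding a few faster agents.
\end{abstract}

\section{Introduction}

In a \emph{patrolling} problem, mobile agents move forever in a given terrain,
and we want to minimize the \emph{idle time}, the longest time for which a
point goes unvisited~\cite{afshani,collins,esa}.
Natural strategies for such problems can be deceptive.
Kawamura and Kobayashi~\cite{kk} showed that even on a line segment, called a
\emph{fence}, agents with distinct speeds can do better than dividing the
terrain among themselves.

Czyzowicz, G\k asieniec, Kosowski, Kranakis, Krizanc and Taleb~\cite{faulty}
introduced a fault-tolerant version of the problem.
The $k$ agents all have speed~$1$, but up to $f$ of them are \emph{faulty}:
they move as instructed, yet their visits do not count.
For a fence of unit length and $k>2f+2$, they proved that the optimal idle
time lies between
\[
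 \frac{f+1}{k-f-1}
 \qquad\text{and}\qquad
 \frac{2\lfloor f/2\rfloor+2}{k-2\lceil f/2\rceil}.
\]
These bounds agree for odd~$f$.
To our knowledge, the optimum has remained unknown for even $f\ge2$, where the
bounds differ even asymptotically in~$k$, and also when about half or more of
the agents may be faulty.
We settle both cases, and then pass from fences to networks
(Section~\ref{sec:optimal}).

\paragraph{Formal description of patrolling with faults.}
A \emph{network} $G$ is a finite connected graph whose edges are line segments
of positive length. Parallel edges are allowed, and loops are subdivided.
All points on the edges belong to $G$, and $|A|$ denotes the length of a set
$A\subseteq G$. The fence $[0,l]$ is a network with one edge.
An agent with maximum speed $v_i$ is a $v_i$-Lipschitz function
$a_i\colon[0,\infty)\to G$, and a \emph{strategy} specifies such a function
for each agent. Unless we say otherwise, $v_i=1$.

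Throughout, we write $m=f+1$ and assume $k\ge m$.
Given $T>0$, a \emph{window} is a time interval $[t,t+T]$ with $t\ge0$.
A strategy \emph{patrols $G$ with idle time $T$} if every point is visited in
every window by at least $m$ different agents.
This says exactly that a reliable agent makes a visit, whichever $f$ agents
are faulty. The \emph{optimal idle time} is the infimum of such~$T$.

\paragraph{The cyclic strategies.}
The simplest way to patrol $[0,l]$ is to space all agents equally along the
round trip of length $2l$ and let them follow it at full speed.
Any $m$ consecutive rightward passes through a point are made by different
agents, so this achieves the idle time
\begin{equation}\label{eq:plain}
 T=\frac{2ml}{k}.
\end{equation}

When $k\ge2m$, one can use the following refinement from~\cite{faulty}. Put
\begin{equation}\label{eq:guards}
 T=\frac{2\up\, l}{k-2\dn}\le l .
\end{equation}
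At each end, $\dn$ \emph{guards} move back and forth over the last $T/2$ of
the fence. The other agents are spaced equally along the round trip.
During $[t,t+T)$, these pass each interior point $\up$ times in each
direction, and passes in the same direction are made by different agents.
Within distance $T/2$ of an end, the guards bring the count up to~$m$.
Elsewhere, no agent can return in time less than~$T$, so all $2\up$ passes are
made by different agents. Thus the idle time~\eqref{eq:guards} is achieved.

We prove that \eqref{eq:plain} is optimal for $k\le 2m$ and that
\eqref{eq:guards} is optimal for $k\ge2m$ (Theorem~\ref{thm:fence}).

For a network $G$, a \emph{postman set} is a set of edges whose duplication
makes all degrees even. Let $J(G)$ be the least length of a postman set, and
let $\lambda$ be the number of leaves (vertices of degree~$1$).
We prove that, above an explicit threshold for $k$, the optimal idle time is
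\begin{equation}\label{eq:network}
 T^*=\frac{C}{k-\lambda\dn},
 \qquad\text{where}\quad
 C=\begin{cases}
   m|G| & \text{if $f$ is odd},\\
   m|G|+J(G) & \text{if $f$ is even}
 \end{cases}
\end{equation}
(Theorem~\ref{thm:network}).
Eulerian networks, where $J(G)=\lambda=0$, were solved in~\cite{faulty}.
For odd $f$, the leading term $m|G|/k$ also follows from that paper, by
treating each edge as a fence.
Finally, we show that a vanishing fraction of agents with speed $u\ge1$
reduces the term $J(G)$ to $J(G)/u$, and no further
(Theorems~\ref{thm:patch} and~\ref{thm:fast}).

\section{Faster agents beat the cyclic strategies}
\label{sec:patch}

Our starting point is the space-time picture of Kawamura and
Kobayashi~\cite{kk}. In it, each agent covers a band of height $T$ above its
trajectory, and here the bands must cover the diagram $m$ times.
A stream of agents moving in one direction covers it once without waste, and
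two opposite streams can be kept up forever.
If $m$ is odd, one stream is left without a partner.
It must turn back from time to time, and then it leaves a row of uncovered
triangles.

The idea of~\cite{kk} is to hand such triangles to agents of a different
speed. Haeupler et al.~\cite{hkmpp} found that it pays to let a fast agent do
this for many slow ones.
We use a sheared form of this construction, in which the row of triangles is
tilted so that a single fast agent can run along it.

\begin{theorem}\label{thm:patch}
Let $f$ be even, and let $u,h,l\ge1$. If
\[
 k\ge\Bigl(m+\frac1u+\frac{2}{uh}\Bigr)l+f+2,
\]
then $k$ agents of speed $1$ and $h$ agents of speed $u$ can patrol $[0,l]$
with idle time~$1$.
\end{theorem}

\begin{proof}
If $f>0$, then by~\eqref{eq:guards}, applied with $f$ in place of $m$, a group
of $f+\lceil fl\rceil$ slow agents provides $f$ different visitors to every
point in every window. It remains to provide one more.

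Put $P=2l/(uh)$ and $d=u/(u+1)$.
Space the fast agents equally along the round trip, so that they pass each
point $x$ rightwards at the times $x/u+\tau$, $\tau\in P\mathbb Z$.
Let $z(\tau)$ be the function that zigzags between $0$ and $dP$ with slopes
$\pm d$, turning at the multiples of~$P$.
For each integer $j\in[-P,l/d]$, let a slow agent trace the curve
\[
 x=jd+z(\tau),\qquad t=\tau+x/u\qquad(\tau\in\mathbb R),
\]
waiting at an end of the fence whenever $x\notin[0,l]$.
Since $dt/d\tau\ge1-d/u=d$, its speed is at most~$1$.

These agents visit $x\in[0,l]$ at time $x/u+\tau$ whenever
$z(\tau)\equiv x\pmod d$.
Between two consecutive multiples of $P$, this holds for all $\tau$ in some
coset of $\mathbb Z$. So every closed unit interval contains either such a
$\tau$ or a multiple of $P$, and we have the additional visitor.
The number of slow agents used is at most $(f+fl+1)+(l/d+P+1)\le k$.
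\end{proof}

Thus, when $h$ is large, each unit of length costs about $m+1/u$ slow agents,
whereas it costs $m+1$ in~\eqref{eq:guards}.
We next show that the price of turning cannot be reduced further.

\section{The strategies are optimal}
\label{sec:optimal}

For $f=0$ and equal speeds, there is a short optimality
proof~\cite[Theorem~2]{kk}. One lets agents exchange names when they meet,
and works inwards from an end of the fence, bounding how far each agent can
stray. This does not carry over directly, since exchanging names changes the
number of different visitors.
We also work inwards, but we keep track of the \emph{window in which a region
is least occupied}. In that window the flow across the boundary of the region
changes direction, which is where the triangles appear.
After developing this argument (Section~\ref{sec:excess}), we apply it to the
fence (Section~\ref{sec:fence}) and to networks
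(Sections~\ref{sec:network} and~\ref{sec:fast}).

\subsection{The excess of a region}
\label{sec:excess}

A strategy is \emph{piecewise linear} if every bounded time interval splits
into finitely many parts, on each of which every agent moves within an edge at
constant velocity. The following reduction is similar to one used by Kawamura
and Soejima~\cite{ks}.

\begin{lemma}\label{lem:pl}
If some agents can patrol $G$ with idle time $T$, then for every $\eta>0$ they
can do so with idle time $T+\eta$ by a piecewise linear strategy.
\end{lemma}

\begin{proof}
Cut time into equal slots of length at most $\eta/2$, so short that no agent
can travel the length of a cycle within a slot.
The points that an agent visits in a slot then form a tree.
Mark the two ends of the slot and, for each leaf of this tree, one moment at
which it is visited.
Between consecutive marked moments, let the agent move uniformly along the
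connecting path in the tree.
This respects its maximum speed and preserves the set it visits in the slot.
Every interval of length $T+\eta$ contains a window of length $T$ together
with all slots that meet it.
\end{proof}

Hence it suffices to prove lower bounds for piecewise linear strategies.
Fix one, with idle time~$T$.
We allow two kinds of agents: \emph{ordinary} ones, with speed $1$ and weight
$w_i=1$, and \emph{fast} ones, with speed $u\ge1$ and weight $w_i=2u$.
When there are no fast agents, we take $u=1$.
For a finite union $A\subseteq G$ of intervals and points, define its
\emph{occupancy} and its \emph{excess} by
\[
 O(A,t)=\sum_i w_i\,\bigl|\{\tau\in[t,t+T]:a_i(\tau)\in A\}\bigr|,
 \qquad
 \ex(A)=\liminf_{t\to\infty}O(A,t)-m|A|.
\]
An agent that spends time $\sigma$ in $A$ visits a part of $A$ of length at
most $w_i\sigma$. Therefore $\ex(A)\ge0$.
Since $\liminf$ is superadditive, it follows that
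\begin{equation}\label{eq:super}
 \ex(A)\ge\ex(A_1)+\dots+\ex(A_r)
 \quad\text{for disjoint }A_1,\dots,A_r\subseteq A.
\end{equation}
On the other hand,
\begin{equation}\label{eq:total}
 \ex(G)=T\sum_i w_i-m|G|.
\end{equation}

Excess has two sources. The first is the leaves.
The \emph{tip} of length $b$ at a leaf is the set of points at distance less
than $b$ from it, where $b$ is at most the length of the edge at that leaf.

\begin{lemma}\label{lem:tip}
If all agents are ordinary, a tip of length $b\le T/2$ has excess at
least~$mb$.
\end{lemma}

\begin{proof}
Let $W=[t,t+T]$ with $t\ge T$.
Let $\mu_i$ be the measure of the set of $r\in[-b,b]$ such that $a_i$ visits
the leaf during $W+r$. Then $\sum_i\mu_i\ge2mb$, so it suffices to show that
$a_i$ spends time at least $\mu_i$ in the tip during~$W$.

A visit to the leaf at time $c$ keeps the agent in the tip during $(c-b,c+b)$.
If there is a visit in $[t+b,t+T-b]$, this gives time $2b\ge\mu_i$.
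Otherwise, let $t-b+\alpha$ be the last visit in $[t-b,t+b]$, and let
$t+T+b-\beta$ be the first visit in $[t+T-b,t+T+b]$.
Put $\alpha=0$ or $\beta=0$ if the corresponding visit does not exist.
Then $\mu_i\le\min\{2b,\alpha+\beta\}$.
The agent is in the tip during $(t,t+\alpha)$ and $(t+T-\beta,t+T)$, and thus
for time at least $\min\{T,\alpha+\beta\}\ge\mu_i$.
\end{proof}

The second source is parity.
A \emph{moat} of width $y>0$ with $q$ \emph{lanes} is a continuous function
$\rho\colon G\to[0,y]$ such that the set $\{0<\rho<y\}$ consists of $q$
disjoint open intervals, each lying in an edge and mapped by $\rho$
isometrically onto $(0,y)$.

\begin{lemma}\label{lem:moat}
Let $\rho$ be a moat of width $y$ with $q$ lanes. If $mq$ is odd, then
\[
 \ex(\{\rho<y\})\ge\ex(\{\rho=0\})+y/u .
\]
\end{lemma}

\begin{proof}
For $0<s<y$, put $F(s,t)=O(\{\rho\le s\},t)$.
Then $0\le F\le K$, where $K=T\sum_iw_i$.
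Fix $\varepsilon\in(0,1)$ and $t_0>K/\varepsilon+1$, and define
\[
 \Phi(s,t)=F(s,t)+\varepsilon|t-t_0|,\qquad
 \psi(s)=\min_{t\ge0}\Phi(s,t).
\]
The function $\psi$ is nondecreasing, and every minimizer $t$ satisfies
$|t-t_0|\le K/\varepsilon$. We claim that
\begin{equation}\label{eq:slope}
 \psi'(s)\ge mq+(1-\varepsilon)/u
 \quad\text{for all but finitely many }s.
\end{equation}

Consider the rectangle $0<s<y$, $|t-t_0|\le K/\varepsilon+1$.
Draw in it the curves $s=\rho(a_i(t))$ and $s=\rho(a_i(t+T))$ for all $i$, and
the line $t=t_0$. They consist of finitely many segments.
Discard the $s$-coordinates of the ends of these segments and of the
intersections of non-parallel ones.
Over each remaining open interval of values of $s$, the segments are graphs of
affine functions of $s$, pairwise equal or disjoint.
The line $t=t_0$ has slope $\theta=dt/ds=0$, and all the others have
$|\theta|\ge1/u$. They cut this part of the rectangle into trapezoids.
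The function $F$ is continuous there, and it is affine on each trapezoid.

Inside a trapezoid, write $n=\partial F/\partial s$ and
$g=\partial F/\partial t$.
Call a pair $(i,\tau)$ with $\tau\in[t,t+T]$ and $\rho(a_i(\tau))=s$ a
\emph{crossing}. By the choice of $s$, the agent passes through the level $s$
at nonzero speed at each crossing.
The crossing contributes $w_i$ divided by that speed to~$n$.
This is at least $1$ for an ordinary agent and at least $2$ for a fast one.
To $g$ it contributes $w_i$ if it is inward and $-w_i$ if it is outward.
Each of the $q$ points of level $s$ has at least $m$ visitors, so the number
$N$ of crossings is at least~$mq$. Hence
\begin{equation}\label{eq:parity}
 n\ge mq,\qquad\text{and}\qquad n\ge mq+1\ \text{ if }|g|<1.
\end{equation}
Indeed, the second bound is clear if a fast agent crosses.
Otherwise $g$ is an integer with the same parity as $N$, so $|g|<1$ implies
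that $N$ is even, while $mq$ is odd.

For each $s$ that was not discarded, the earliest minimizer of $\Phi(s,\cdot)$
lies on one of our segments.
So $\psi$ is the minimum of finitely many affine functions on each of the
remaining intervals.
Near all but finitely many $s$, therefore, $\psi$ agrees with the restriction
of $\Phi$ to a single segment, say of slope~$\theta$.
Let $n_\pm$, $g_\pm$ and $\gamma_\pm$ be the values of $n$, $g$ and
$\partial\Phi/\partial t$ just above ($+$) and below ($-$) this segment. Then
\[
 \gamma_-\le0\le\gamma_+,\qquad |\gamma_\pm-g_\pm|=\varepsilon,\qquad
 \psi'(s)=n_++\theta\gamma_+=n_-+\theta\gamma_- .
\]
If $\theta=0$, the segment lies on $t=t_0$, and $F$ is affine across it.
Then $\gamma_\pm=g\pm\varepsilon$, so $|g|\le\varepsilon$, and
\eqref{eq:parity} gives $\psi'(s)\ge mq+1$.
If $\theta\ne0$, choose the side on which $\theta\gamma\ge0$, so that
$\psi'(s)=n+|\theta||\gamma|$ with the values from that side.
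By~\eqref{eq:parity}, this is at least $mq+1$ if $|g|<1$, and at least
$mq+(1-\varepsilon)/u$ if $|g|\ge1$. This proves~\eqref{eq:slope}.

Since $\psi$ is nondecreasing, \eqref{eq:slope} yields
\[
 O(\{\rho<y\},t_0)\ge\psi(y-)\ge
 \inf_{t\ge t_0-K/\varepsilon}O(\{\rho=0\},t)
 +\Bigl(mq+\frac{1-\varepsilon}{u}\Bigr)y .
\]
Let $t_0\to\infty$ and then $\varepsilon\to0$.
As the lanes have total length $qy$, the lemma follows.
\end{proof}

\subsection{The fence}
\label{sec:fence}

\begin{theorem}\label{thm:fence}
For $k$ agents of speed $1$, up to $f=m-1$ of them faulty, the optimal idle
time on $[0,l]$ is
\[
 \frac{2ml}{k}\quad\text{if }m\le k\le2m,
 \qquad\qquad
 \frac{2\up\,l}{k-2\dn}\quad\text{if }k\ge2m .
\]
\end{theorem}

\begin{proof}
The cyclic strategies achieve these values.
For the lower bounds, take a piecewise linear strategy with idle time $T$.
By~\eqref{eq:total}, the whole fence has excess $kT-ml$.

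Suppose first that $T\ge l$.
The two tips of length $l/2$ are disjoint, so Lemma~\ref{lem:tip} and
\eqref{eq:super} give $kT-ml\ge ml$.
This is the required bound if $k\le2m$.
If $k\ge2m$, the claimed optimum is at most $l$, so there is nothing to prove.

Now suppose that $T<l$. Each tip of length $T/2$ has excess at least $mT/2$.
For even $m$ we conclude that $kT-ml\ge mT$.
For odd $m$, apply Lemma~\ref{lem:moat} to the moat whose single lane is
$(T/2,\,l-T/2)$ and which vanishes on $[0,T/2]$.
It shows that $[0,l-T/2)$ has excess at least $mT/2+l-T$.
Adding the right tip, we get $kT-ml\ge mT+l-T$. For either parity,
\[
 (k-2\dn)\,T\ge2\up\,l .
\]
As $T<l$, this forces $k>2m$, and it is the required bound in that case.
\end{proof}

\subsection{Networks}
\label{sec:network}

From now on, $G$ has at least two edges (a fence can be subdivided).
An edge at a leaf is called \emph{pendant}.
Let $\kappa(G)$ be the minimum of the lengths of all cycles and the doubled
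lengths of all pendant edges. Recall $C$ and $T^*$ from~\eqref{eq:network}.

\begin{theorem}\label{thm:network}
If $k\ge\lambda\dn+C/\kappa(G)$, the optimal idle time on $G$ for $k$ agents
of speed $1$, up to $f$ of them faulty, is~$T^*$.
\end{theorem}

We use two classical results.
For a set $S$ of vertices, let $\delta(S)$ be the set of edges with exactly
one end in~$S$. A family of sets is \emph{laminar} if any two of its members
are disjoint or nested.
\begin{itemize}
\item
(Edmonds and Johnson~\cite{ej}; see also~\cite[Chapter~29]{schrijver}.)
In a connected graph with nonnegative edge lengths, there are a laminar family
$\mathcal L$ of vertex sets $S$, each with an odd number of edges in
$\delta(S)$, and numbers $y_S>0$ with the following properties.
For each edge $e$, the sum of the $y_S$ with $e\in\delta(S)$ is at most the
length of~$e$, and $\sum_Sy_S$ is the least length of a postman
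set.\footnote{Laminarity is obtained by the usual uncrossing.
Among the optimal solutions whose sets avoid a fixed vertex, take one
minimizing $\sum_S y_S\cdot\#S\cdot\#(V\setminus S)$, where $V$ is the vertex
set. If two of its sets $S$, $S'$ were neither disjoint nor nested, then one
of the pairs $S\cap S'$, $S\cup S'$ and $S\setminus S'$, $S'\setminus S$ would
have odd cuts. Shifting weight to that pair would preserve optimality and
decrease the sum.}
\item
(Kotzig~\cite{kotzig}.)
Let $H$ be a connected loopless multigraph with even degrees.
Suppose that the edges at each vertex are divided into classes, none
containing more than half of them.
Then $H$ has an Euler tour that never enters and leaves a vertex through the
same class.
\end{itemize}

The first result lets us nest Lemma~\ref{lem:moat}.
Reading such dual solutions as moats is familiar from geometric
matching~\cite{jp}.

\begin{lemma}\label{lem:nest}
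Let $m$ be odd, and let $b\ge0$ be less than the length of every pendant edge.
Let $P_1,\dots,P_\lambda$ be the tips of length $b$ (empty if $b=0$).
For any piecewise linear strategy as in Section~\ref{sec:excess},
\[
 \ex(G)\ge\sum_{j}\ex(P_j)+\frac{J(G)-\lambda b}{u}.
\]
\end{lemma}

\begin{proof}
Apply the theorem of Edmonds and Johnson with the length of each pendant edge
reduced by~$b$. Every postman set contains all pendant edges, so
$\sum_Sy_S=J(G)-\lambda b$.

For $S\in\mathcal L$, define a moat $\rho_S$ of width $y_S$ as follows.
It is $0$ on $S$ and on the edges with both ends in~$S$.
It is $y_S$ on the other vertices and on the edges with no end in~$S$.
On an edge of $\delta(S)$ with end $v\in S$, it stays $0$ up to the distance
\[
 \sum_{S'\in\mathcal L:\ v\in S'\subsetneq S}y_{S'}
\]
from $v$, this distance being increased by $b$ if $v$ is a leaf.
It then rises with slope $1$ to the value $y_S$, where it remains.
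The constraints on the edges ensure that all these lanes fit, are pairwise
disjoint, and avoid the tips.

Put $R_S=\{\rho_S<y_S\}$.
If $S'\subsetneq S$, then $R_{S'}\subseteq\{\rho_S=0\}$.
If $S'$ and $S$ are disjoint, so are $R_{S'}$ and~$R_S$.
A tip lies in $\{\rho_S=0\}$ if its leaf is in $S$, and is disjoint from $R_S$
otherwise. Each $\rho_S$ has an odd number of lanes.
Hence \eqref{eq:super} and Lemma~\ref{lem:moat} give, by induction on the size
of~$S$,
\[
 \ex(R_S)\ge\sum_{j:\ P_j\subseteq R_S}\ex(P_j)
 +\frac1u\sum_{S'\in\mathcal L:\ S'\subseteq S}y_{S'} .
\]
Now apply~\eqref{eq:super} to the regions $R_S$ with $S$ maximal in
$\mathcal L$, together with the tips outside them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:network}]
The assumption on $k$ says that $T^*\le\kappa(G)$.

Suppose that a piecewise linear strategy has idle time $T<T^*$.
Then every pendant edge is longer than $T/2$, and by Lemma~\ref{lem:tip} each
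tip of length $T/2$ has excess at least $mT/2$.
For even $m$, \eqref{eq:super} and \eqref{eq:total} give
$kT-m|G|\ge\lambda mT/2$.
For odd $m$, Lemma~\ref{lem:nest} gives $kT-m|G|\ge J(G)+\lambda(m-1)T/2$.
In both cases $kT\ge C+\lambda\dn T$, which contradicts $T<T^*$.

To achieve $T^*$, form a multigraph $H$ with $m$ copies of each edge of~$G$.
If $m$ is odd, add one more copy of each edge of a shortest postman set.
Then $H$ has even degrees and total length $C$, and it has $2\up$ copies of
each pendant edge.
At a leaf of $G$, put each copy in a class of its own.
At any other vertex, let the copies of one edge form a class.
Kotzig's condition holds at the leaves.
It holds at a vertex of degree $2$ in $G$, since the two multiplicities lie in
$\{m,m+1\}$ and have an even sum.
It holds at the remaining vertices since $m+1\le2m$.
We obtain a closed walk $\Gamma$ in $G$, of length $C$, that turns back only
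at leaves. (Walks of this kind are also used in patrolling
games~\cite{ablp}.)

Let $k-\lambda\dn$ agents follow $\Gamma$ at speed $1$, spaced $T^*$ apart.
At each leaf, let $\dn$ guards move back and forth over the tip of
length~$T^*/2$. These tips are disjoint.
The set of points with at least $m$ visitors in a given window is closed, so
it suffices to consider a point $x$ interior to an edge.

During $[t,t+T^*)$, each occurrence of $x$ on $\Gamma$ is passed by an agent.
One agent can serve two occurrences only if they are joined by a subwalk of
$\Gamma$ shorter than~$T^*$.
A subwalk from $x$ to $x$ that is so short contains no cycle.
It must therefore turn back, which it can do only at a leaf.
Thus $x$ lies in a tip, and the subwalk visits the leaf of that tip.

Consequently, if $x$ is in no tip, its occurrences, of which there are at
least $m$, are served by different agents.
If $x$ is in a tip, consider the $\up$ occurrences directed towards the leaf.
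Between any two of them, $\Gamma$ leaves $x$ in the other direction and
returns to $x$ without visiting this leaf, which takes time at least~$T^*$.
So they are served by different agents, and the guards supply $\dn$ more.
\end{proof}

\subsection{Networks with a few fast agents}
\label{sec:fast}

The same lemmas show that the construction of Section~\ref{sec:patch} is
asymptotically best possible.

\begin{theorem}\label{thm:fast}
Fix a network $G$, an even $f$, and $u\ge1$.
Suppose that $k$ agents have speed $1$ and $h$ agents have speed~$u$, where
$k\to\infty$, $h\to\infty$ and $h/k\to0$.
Then the optimal idle time is
\[
 (1+o(1))\,\frac{(f+1)|G|+J(G)/u}{k}.
\]
\end{theorem}

\begin{proof}
Put $D=m|G|+J(G)/u$.
By~\eqref{eq:total} and Lemma~\ref{lem:nest} with $b=0$, every piecewise
linear strategy satisfies $(k+2uh)T\ge D$. This gives the lower bound.

For the upper bound, fix $\eta>0$ and put $T=(1+\eta)D/k$, which tends to~$0$.
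Divide the fast agents as evenly as possible among the edges of a shortest
postman set.
By Theorem~\ref{thm:patch}, rescaled by $T$, each such edge $e$ can be
patrolled using $(m+1/u+o(1))|e|/T$ slow agents.
The other edges form a graph with even degrees, so they split into cycles.
A cycle of length $c\ge T$ is patrolled by $\lceil mc/T\rceil$ equally spaced
slow agents running around it.
In total we use $(1+o(1))D/T$ slow agents, which is eventually at most~$k$.
\end{proof}

\section{Final remarks}

\paragraph{Summary of our results.}
\begin{itemize}
\item
On the fence, the optimal idle time for agents of equal speed is now known for
all $k$ and $f$ (Theorem~\ref{thm:fence}).
\item
On any network, it is given by~\eqref{eq:network} once $k$ passes an explicit
threshold (Theorem~\ref{thm:network}).
It can then be computed in polynomial time, as $J(G)$ can~\cite{ej}.
\item
For even $f$, a few agents of speed $u$ divide the extra cost $J(G)$ by~$u$,
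and this is asymptotically optimal (Theorem~\ref{thm:fast}).
\end{itemize}

\paragraph{Related work and generalizations.}
Without faults, agents of equal speed have been studied on
trees~\cite{trees}, on fences and cycles of which only parts need
watching~\cite{collins}, and on finite metric spaces~\cite{afshani}.
For $f=0$ and arbitrary speeds, Haeupler et al.~\cite{hkmpp} proved that no
fence longer than $\sum_i v_i/(1+v_i/v_{\max})$ can be patrolled with idle
time~$1$. This contains the lower bound of Theorem~\ref{thm:fast} for a fence
with $f=0$.
Their proof follows a sequence of extremal points of the covered region, much
as Lemma~\ref{lem:moat} follows the minimizers of~$\Phi$.
Counting crossings modulo $2$ is what lets us handle several layers of bands,
and several lanes, at once.

\paragraph{Remaining questions.}
Theorem~\ref{thm:network} does not cover small $k$.
No efficiently computable formula should be expected there in general, since
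the problem is NP-hard already for $k=3$ and $f=1$~\cite{faulty}.
Trees may still admit one. For this, Lemma~\ref{lem:tip} would have to be
replaced by a bound for branching subtrees of length less than~$T/2$.
It would also be interesting to find the asymptotic optimum for even $f\ge2$
when several different speeds are each held by a positive fraction of the
agents.

\end{document}
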